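# When are varying speed of light theories re-descriptions of special relativity?

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fock–Lorentz and Magueijo–Smolin transformations become ordinary Lorentz transformations after a change of variables. We determine how far this holds for arbitrary nonlinear Lorentz transformations near a fixed origin. All theories of class $C^r$ can be linearized by a change of variables of class $C^s$ if and only if $r\ge 2s+2$. In particular, every twice continuously differentiable theory is a re-description of special relativity, while some $C^1$ theories cannot be linearized by any homeomorphism. The complete obstruction is one function of one variable, which compares the future light cone with the past one. It classifies the theories, and every admissible function occurs. The positive-energy region alone is always a re-description.

## 1. Introduction

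Varying speed of light theories replace the Lorentz transformations by nonlinear ones. The Fock–Lorentz (FL) transformations [1] do this in spacetime, and the Magueijo–Smolin (MS) transformations [2] do it in momentum space. Both meet two requirements:

1. The changes of inertial frame form an action of the Lorentz group with a fixed origin.
2. To first order at the origin, they are the usual Lorentz transformations.

Jafari and Shariati [3] stressed that these two examples are special relativity in unusual coordinates. Is the same true of every theory that meets the two requirements?

General treatments often take a linearizing map as given [4]. Its existence is a theorem for formal power series [5] and for analytic transformations [6, 7]. Without analyticity the answer depends on the group. Cairns and Ghys [8] linearized smooth actions of $SL(n,\mathbb R)$ on $\mathbb R^n$, but found a smooth non-linearizable action of $SL(2,\mathbb R)$ on $\mathbb R^3$. For a single planar saddle, linearization in finite differentiability is known to lose derivatives [9].

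We answer the question in $3+1$ dimensions for every finite degree of differentiability.

- All $C^r$ theories are $C^s$ re-descriptions exactly when $r\ge2s+2$ (Theorem 2).
- For $r=1$ and for even $r$, one transition function gives a complete classification (Theorem 1).
- The positive-energy region is always a re-description, with no loss of derivatives for even $r$ (Theorem 3).

Several tools are borrowed. The covariant form of the boost generators, and its restriction by the commutation relations, appear in [10]. Reduction to the fixed set of a rotation subgroup is the method of Asoh and Uchida [11]; see also [12]. Smoothing of generators by averaging is standard [13], and transition times are known to give moduli of planar flows [14]. To our knowledge, the threshold and the classification are new.

## 2. Nonlinear Lorentz Transformations

Put $c=1$ and write $y=(E,\mathbf x)\in V=\mathbb R^{1,3}$, where $E$ is a time or an energy. Let $|y|$ be the Euclidean norm, $q(y)=|\mathbf x|^2-E^2$, and $G=SO_0(1,3)$. Unless stated otherwise, we work near $y=0$.

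A **$C^r$ theory**, with $1\le r<\infty$, is a $C^r$ map $(g,y)\mapsto\Phi_g(y)$, defined near $G\times\{0\}$, such that
$$\Phi_1=\mathrm{id},\qquad \Phi_g(0)=0,\qquad D\Phi_g(0)=g,$$
and $\Phi_g\Phi_h=\Phi_{gh}$ near $G\times G\times\{0\}$.

Two theories are **$C^s$ equivalent** if $H\Phi_g=\tilde\Phi_gH$, for $g$ near $1$, for some local $C^s$ diffeomorphism $H$ fixing $0$. For $s=0$ this means a homeomorphism. We require $H$ to preserve the time orientation of the curve of rotation-fixed points. A **$C^s$ re-description** is a theory that is $C^s$ equivalent to the linear one. The orientation condition is harmless here, since $-1$ commutes with $G$.

Write $X_\xi$ for the generator of $\xi\in\mathfrak{so}(1,3)$. The boost and rotation generators satisfy
$$[B_i,B_j]=R_{ij},\qquad [B_i,R_{jl}]=\delta_{ij}B_l-\delta_{il}B_j. \tag{1}$$
In the linear theory, $B_i=x_i\partial_E+E\partial_i$ and $R_{ij}=x_i\partial_j-x_j\partial_i$. Let $\mathcal E=E\partial_E+\mathbf x\cdot\partial_{\mathbf x}$.

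We use one elementary fact. If $f(E,\rho)$ is $C^j$ and even in $\rho$, then $f(E,|\mathbf x|)$ is $C^j$, with a corresponding bound on its local $C^j$ norm. For polynomial $f$, one bounds $\partial_E^a\partial_{\mathbf x}^\alpha$ by subtracting the Taylor polynomial in $\rho$ of degree less than $|\alpha|$ and using the chain rule. Approximation gives the general case.

We first bring every theory to a form resembling FL and MS.

**Lemma 1.** *A $C^r$ theory has $C^r$ coordinates, tangent at $0$ to the given ones, in which rotations are linear and*
$$B_i=x_i\partial_E+E\partial_i+\frac{x_i}{|\mathbf x|}\,k(E,|\mathbf x|)\,\mathcal E. \tag{2}$$
*Here $k(E,\rho)$ is odd in $\rho$, is $C^r$ away from $0$, and satisfies*
$$\partial^\alpha k=o(|y|^{r-1-|\alpha|}),\qquad 0\le|\alpha|\le r. \tag{3}$$

*Proof. Step 1: smoothing.* Choose a smooth compactly supported function $\psi$ on $G$, of integral one and right invariant under $SO(3)$. Put
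$$F(y)=\int_G\psi(g)\,g^{-1}\Phi_g(y)\,dg .$$
Then $F$ is $C^r$, $DF(0)=1$, and
$$F(\Phi_hy)=h\int_G\psi(gh^{-1})\,g^{-1}\Phi_g(y)\,dg.$$
So rotations are linear in the coordinates $(t,\mathbf x)=F(y)$. Moreover $X_\xi F$ and $X_\xi X_\zeta F$ are $C^r$, because derivatives in $h$ fall only on smooth factors.

*Step 2: the form of the boosts.* Let $\Sigma$ be the plane $x_2=x_3=0$, with $\rho=x_1$. Covariance under rotations about the first axis shows that $B_1$ is tangent to $\Sigma$. Call its restriction $Y$. The same covariance gives, on $\Sigma$,
$$B_2=\beta\partial_2+\delta\partial_3,\qquad B_3=\beta\partial_3-\delta\partial_2.$$
A half-turn about the second axis shows that $\beta$ is even in $\rho$ and that $\rho\mapsto-\rho$ reverses $Y$.

Fix a point of $\Sigma$ with $\rho\neq0$, and let $a,d$ be the values of $\beta/\rho$ and $\delta/\rho$ there. The generators
$$B_2-aR_{12}-dR_{13},\qquad B_3-aR_{13}+dR_{12}$$
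vanish at that point, and so does their bracket. By (1), the bracket is $-2dB_1$ plus a multiple of $R_{23}$. Now $R_{23}$ vanishes on $\Sigma$, while $Y$ has an isolated zero. Hence $\delta=0$.

With $\mathbf n=\mathbf x/|\mathbf x|$, covariance now gives
$$B_i=n_iY+\beta\,(\partial_i-n_i\,\mathbf n\cdot\partial_{\mathbf x}), \tag{4}$$
where $Y$ is extended from $\rho>0$ by rotations. Apply $[B_1,B_2]=R_{12}$ to $x_2$ and restrict to $\Sigma$. This yields $Y\beta-\beta(Y\rho-\beta)/\rho=\rho$, that is,
$$\rho\,(Y\beta-\rho)=\beta\,(Y\rho-\beta).$$

The linear part of $\beta$ is $t$, so we may replace $t$ by $E=\beta(t,|\mathbf x|)$. The last equation then says
$$Y=\rho\partial_E+E\partial_\rho+k\mathcal E,$$
with $k$ odd in $\rho$. Together with (4), this is (2). On $\Sigma$, both $YE=B_1B_2x_2$ and $Y\rho$ are $C^r$ by Step 1. Thus $kE$ and $k\rho$ are $C^r$, with zero first jets at $0$.

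*Step 3: the estimate.* Let $T_1,T_2$ be the Taylor polynomials of degree $r$ of $kE$ and $k\rho$. The polynomial $\rho T_1-ET_2$ is $o(|y|^{r+1})$, so it vanishes. Hence $T_1=Ek_0$ and $T_2=\rho k_0$ for a polynomial $k_0$ that is odd in $\rho$. The remainder
$$k-k_0=\frac{E(kE-T_1)+\rho(k\rho-T_2)}{E^2+\rho^2}$$
satisfies (3).

For rotation-invariant $b$, the substitution $y\mapsto e^by$ preserves the form (2), with
$$k\longmapsto k+Yb. \tag{5}$$
Put $u=E+\rho$ and $v=E-\rho$. The linear part $Y_0=u\partial_u-v\partial_v$ of $Y$ sends $u^iv^j+u^jv^i$ to $(i-j)(u^iv^j-u^jv^i)$. It therefore maps polynomials even in $\rho$ onto polynomials odd in $\rho$.

Degree by degree, choose an even polynomial $b_0$ with $b_0(0)=0$ such that $k_0+Y_0b_0+k_0\mathcal Eb_0$ has no terms of degree below $r$. After the substitution with $b_0$, the new $k$ satisfies (3). ∎

By (5), the variables $P=e^by$ transform linearly exactly when
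$$Yb=-k. \tag{6}$$
FL and MS already have the form (2), with $k=\kappa\rho$ for a constant $\kappa$. In the notation of [3], $\kappa=\lambda$ for FL and $\kappa=-\ell$ for MS. Then $b=-\log(1+\kappa E)$ solves (6), and $P=y/(1+\kappa E)$ is the substitution used there.

In general we solve (6) separately on the two cones
$$\Omega_\pm=\{\pm E>-|\mathbf x|/3\}.$$
They cover $V\setminus\{0\}$ and overlap only in spacelike directions.

Call a $C^r$ function $b$ on a cone **$r$-small** if
$$\partial^\alpha b=o(|y|^{r-1-|\alpha|})\quad\text{for }1\le|\alpha|\le r,$$
and also for $\alpha=0$ when $r\ge2$. Equivalently, the corresponding derivatives in the coordinates $(\log|y|,\,y/|y|)$ are $o(|y|^{r-1})$.

The second description shows that $y\mapsto e^by$ is then a $C^r$ diffeomorphism of the cone near its apex, increasing along each ray. It extends continuously to $0$, its inverse has the same form, and composition with it preserves $r$-smallness.

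**Lemma 2.** *Let $r=1$ or let $r$ be even. Equation (6) has rotation-invariant $r$-small solutions $b_\pm$ on $\Omega_\pm$.*

*Proof.* By the substitution $y\mapsto-y$, it suffices to treat $\Omega_+$. On the sector $u>0$, $|v|\le2u$ of $\Sigma$, put $\tau=\log u$ and $w=-v/u$. Then
$$Y\tau=1+k,\qquad Yw=-2w.$$
By (3), all derivatives of $k(\tau,w)$ of orders $0,\dots,r$ are $o(e^{(r-1)\tau})$, uniformly for $|w|\le2$.

Choose $z_0$ so that $|k|,|k_\tau|\le\frac12$ for $\tau\le z_0$. On the region $z\le z_0$, $|\mu|\le2e^{2z}$, solve
$$\partial_zb=-k(z-b,\ \mu e^{-2z}),\qquad b(z_0,\mu)=0. \tag{7}$$
For fixed $\mu$, the curve $(\tau,w)=(z-b,\mu e^{-2z})$ is a trajectory of $Y$. Since $\frac12\le\partial_z\tau\le\frac32$, the solution exists on the whole region and is $C^r$. All estimates below are uniform as $z\to-\infty$.

*The case $r=1$.* Here $\partial_zb=o(1)$. The function $\gamma=e^{2z}\partial_\mu b$ satisfies $\partial_z\gamma=(2+k_\tau)\gamma-k_w$, so
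$$|\gamma(z)|\le\int_z^{z_0}e^{-(z'-z)}|k_w|\,dz'=o(1).$$
Thus both first derivatives of $b$ in the variables $(z,w)$ tend to zero. Put $b_+=b$.

*The case of even $r$.* The right side of (7) decays exponentially, so $b$ is bounded. The derivatives of $k$ along the solution are therefore $o(e^{(r-1)z})$. Put $f_j=\partial_\mu^jb$. For $1\le j\le r$,
$$\partial_zf_j=k_\tau f_j+N_j,\qquad f_j(z_0,\mu)=0,$$
where $N_j$ is a linear combination of terms
$$(\partial_\tau^a\partial_w^ik)\,e^{-2iz}f_{j_1}\cdots f_{j_a},\qquad i+j_1+\dots+j_a=j,\quad 1\le j_l<j.$$

Suppose that $f_l=O(e^{-2lz})$ for $1\le l<j$. Then $N_j=o(e^{(r-1-2j)z})$. The coefficient $k_\tau$ is integrable, and $r-1-2j\ne0$ because $r$ is even. Integration gives
$$f_j=\begin{cases}O(1),&2j<r-1,\\ o(e^{(r-1-2j)z}),&2j>r-1.\end{cases} \tag{8}$$
Either bound implies $f_j=o(e^{-2jz})$, which closes the induction.

Differentiating (7) repeatedly now gives, by induction on $a$,
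$$\partial_z^a\partial_\mu^jb=o(e^{(r-1-2j)z}),\qquad a\ge1,\quad a+j\le r. \tag{9}$$
Indeed, each term contains one factor that is $k$ or a derivative of $k$, and each differentiation in $\mu$ costs at most a factor $O(e^{-2z})$.

For $2j<r-1$, (9) shows that $f_j(z,0)$ has a limit $c_j$, with error $o(e^{(r-1-2j)z})$. Put
$$b_+=b-\sum_{2j<r-1}c_j\,\frac{\mu^j}{j!}.$$
We claim that $\partial_\mu^jb_+=o(e^{(r-1-2j)z})$ for all $0\le j\le r$. For $2j>r-1$ this is (8). The remaining cases follow by downward induction, integrating from $\mu=0$ over a length at most $2e^{2z}$.

Since $\partial_w=e^{2z}\partial_\mu$ and $\partial_z|_w=\partial_z|_\mu+2\mu\partial_\mu$, all derivatives of $b_+$ in $(z,w)$ of orders $0,\dots,r$ are $o(e^{(r-1)z})$. Those of $b$ of orders $1,\dots,r$ are $o(1)$.

*End of the proof.* In both cases $(z,w)\mapsto(\tau,w)$ is a diffeomorphism near $z=-\infty$, and its inverse has bounded derivatives up to order $r$. So $b_+$ is $r$-small on the sector. It solves (6), because $Yz=1$ and $Y\mu=0$.

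On $-2\le w\le-\frac12$, the function $b_+$ and its reflection in $\rho$ both solve (6). They agree on the axis $\rho=0$, which every trajectory there crosses. Hence $b_+$ is even, and $b_+(E,|\mathbf x|)$ is the required function. The estimates carry over by the elementary fact above, applied on rescaled annuli. ∎

## 3. Transformations of Fock–Lorentz Type

In spacetime, the future and the past of the origin must be described together. The question is whether the two solutions of Lemma 2 can be matched.

A **presentation** of a $C^r$ theory consists of coordinates and two functions:

- $C^r$ coordinates, tangent to the given ones, in which rotations are linear;
- rotation-invariant $r$-small functions $b_\pm$ on $\Omega_\pm$ such that $P_\pm=e^{b_\pm}y$ satisfy $X_\xi P_\pm=\xi P_\pm$.

On the overlap, $b_--b_+$ is annihilated by all generators. The level sets of $q(P_+)$ there are connected, so
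$$b_--b_+=L\big(q(P_+)\big),\qquad q(P_-)=h\big(q(P_+)\big),\qquad h(q)=qe^{2L(q)}. \tag{10}$$
We call $L$ the **transition function**. Restriction to a ray with $E=0$ shows that $L$ is $C^r$ on some interval $(0,\varepsilon)$ and that
$$q^jL^{(j)}(q)=o\big(q^{(r-1)/2}\big)\quad\text{for }1\le j\le r,\text{ and for }j=0\text{ if }r\ge2. \tag{11}$$

**Theorem 1.** *Let $r$ be even and $0\le s\le r$, or let $r=1$ and $s=0$.*

*(a) Every $C^r$ theory has a presentation.*

*(b) Every $C^r$ function satisfying (11) is, near $0$, the transition function of a $C^r$ action of $G$ on all of $V$.*

*(c) Two theories with transition functions $L,\tilde L$ are $C^s$ equivalent if and only if*
$$f_-\circ h=\tilde h\circ f_+ \tag{12}$$
*near $0$, for some strictly increasing functions $f_\pm(q)=qe^{2a_\pm(q)}$ with $a_\pm\in C^s[0,\varepsilon)$.*

*Proof.* Part (a) follows from Lemmas 1 and 2.

**(b)** Modify $L$ away from $0$ so that it is $C^r$ on $(0,\infty)$ with $|qL'|\le\frac14$. Let $U_+$ be the complement of the closed solid past cone, and put $U_-=-U_+$. Glue a spacelike $P\in U_+$ to $e^{L(q(P))}P\in U_-$. The gluing is a $C^r$ diffeomorphism commuting with $G$, so $G$ acts on the glued space.

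Choose a smooth rotation-invariant function $0\le\chi\le1$, homogeneous of degree zero, with $\chi=0$ for $E\ge|\mathbf x|/2$ and $\chi=1$ for $E\le-|\mathbf x|/2$. For spacelike $P\in U_+$, put $\Delta=L(q(P))-L(|P|^2)$. Define
$$e_+=L(|P|^2)+\chi\Delta\quad\text{on }U_+,\qquad e_-=(\chi-1)\Delta\quad\text{on }U_-,$$
where $\Delta$ is transferred to $U_-$ by the gluing. A product is taken to be zero wherever its first factor vanishes.

Write $P_\pm$ for the coordinate on $U_\pm$. Since $e_+-e_-=L(q(P_+))$, the formulas $y=e^{e_\pm}P_\pm$ agree on the overlap. Along each ray of $U_+$, the derivative of $\log|y|$ with respect to $\log|P_+|$ lies in $[\frac12,\frac32]$. On the remaining rays $y=P_-$. Thus $y$ identifies the glued space with $V\setminus\{0\}$, and the action becomes
$$\Phi_g(y)=e^{c(g,y)}gy,\qquad c=e_\pm(gP_\pm)-e_\pm(P_\pm).$$

Where $q(P)$ is comparable to $|P|^2$, the function $\Delta$ is $r$-small and tends to zero. Hence $e_\pm$ is $r$-small on every closed subcone of $U_\pm$.

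For $g$ in a compact connected set containing $1$, the images of the half-space $\pm E\ge0$ stay in one such subcone. It follows that
$$\partial_g^a\partial_y^\alpha c=o(|y|^{r-1-|\alpha|}),\qquad a+|\alpha|\le r.$$
For $r=1$, the case $a=|\alpha|=0$ uses the mean value theorem along a path from $P_\pm$ to $gP_\pm$.

Therefore $\Phi_g(y)-gy$ extends as a jointly $C^r$ function with zero $r$-jet at $y=0$. The functions $b_\pm=-e_\pm$ give a presentation with transition function $L$.

**(c), necessity.** We use the following property of the linear action:

> For $y\ne0$, the vectors killed by every $\xi$ with $\xi y=0$ are exactly the multiples of $y$. $\qquad(*)$

It holds because these $\xi$ are spanned by the bivectors $a\wedge b$ with $a,b\in y^\perp$.

Let $H$ be an equivalence. In a presentation, the flow of $\xi$ fixes $y$ exactly when $\xi y=0$. By $(*)$, $H(y)$ is a multiple of $y$. The multiplier is continuous and nonzero, and time orientation makes it positive. Consequently
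$$\tilde P_\pm\circ H\circ P_\pm^{-1}(P)=e^{a_\pm}P,$$
where $a_\pm$ is $C^s$ away from $0$ and invariant under the linear flows.

The level sets of $q$ in $\Omega_\pm$, intersected with a small ball, are connected. So $a_\pm$ depends only on $q$. Restriction to a segment transverse to the light cone, away from the apex, shows that $a_\pm$ is $C^s$ at $q=0$. Injectivity of $H$ makes $f_\pm$ strictly increasing. Computing $q(\tilde P_-\circ H)$ on the overlap in two ways gives (12).

**(c), sufficiency.** Extend $a_\pm$ to $q<0$ as $C^s$ functions, by constants if $s=0$. The maps $A_\pm(P)=e^{a_\pm(q(P))}P$ commute with $G$. They are local $C^s$ diffeomorphisms, or local homeomorphisms if $s=0$.

Put $H=\tilde P_\pm^{-1}A_\pm P_\pm$ on $\Omega_\pm$. Both definitions preserve rays, and (12) makes them agree on the overlap. So $H$ is a local homeomorphism conjugating the theories, and it is a $C^s$ diffeomorphism away from $0$.

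It remains to check the origin when $s\ge1$, in which case $r$ is even. Multiply $b_\pm$ by a homogeneous cutoff supported in $\Omega_\pm$ and equal to one on $\pm E\ge0$. This shows that $P_\pm$ agrees on that half-space with a local $C^r$ diffeomorphism of $V$. The same holds for $\tilde P_\pm$.

Thus $H$ agrees on each half-space with a local $C^s$ diffeomorphism. Its derivatives up to order $s$ have limits at $0$ from both sides. These limits agree along $E=0$, so $H$ is a $C^s$ diffeomorphism at $0$ as well. ∎

**Corollary 1.** *Under the hypotheses of Theorem 1, a theory is a $C^s$ re-description if and only if $L$ extends to a $C^s$ function on $[0,\varepsilon)$. Two $C^1$ theories are topologically equivalent if and only if $L-\tilde L$ has a finite limit at $0$.*

*Proof.* The linear theory has $\tilde h=\mathrm{id}$. If $L$ is $C^s$, take $a_+=L$ and $a_-=0$. Conversely, (12) shows that $h=f_-^{-1}\circ f_+$ is $C^s$, and then so is $L=a_+-a_-\circ h$.

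For the second statement, write (12) as
$$L(q)+a_-(h(q))=a_+(q)+\tilde L(f_+(q)).$$
Since $q\tilde L'\to0$ and $f_+(q)/q$ has a positive limit, $\tilde L(f_+(q))-\tilde L(q)\to0$. Hence $L-\tilde L$ converges. Conversely, take $a_+=0$ and $a_-=(\tilde L-L)\circ h^{-1}$, for which $f_-=\tilde h\circ h^{-1}$ is increasing. ∎

For example, the functions $L=\alpha\log\log(1/q)$, with $\alpha\in\mathbb R$, give a continuum of $C^1$ theories. No two of them are related by a time-oriented continuous relabelling of events.

For $C^1$ theories, the criterion can be read from light rays alone. On the rays $y=(\pm\epsilon,\epsilon,0,0)$ put $p_\pm(\epsilon)=\epsilon e^{b_\pm(y)}$. A boost of rapidity $\theta$ multiplies $p_\pm$ by $e^{\pm\theta}$. This Doppler law determines $p_\pm$ up to a constant factor.

Since $\nabla b_\pm=o(1/|y|)$, the value of $b_--b_+$ at $(0,\epsilon,0,0)$ is $\log(p_-/p_+)+o(1)$. Thus *a $C^1$ theory is a topological re-description exactly when $p_-(\epsilon)/p_+(\epsilon)$ has a finite nonzero limit.*

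We can now find the threshold.

**Theorem 2.** *Let $r\ge1$ and $s\ge0$ be integers. Every $C^r$ theory is a $C^s$ re-description if and only if $r\ge2s+2$.*

*Proof.* If $r\ge2s+2$, regard the theory as $C^{2s+2}$. By (11),
$$L^{(j)}=o(q^{s+1/2-j})\longrightarrow0\qquad(j\le s),$$
and Corollary 1 applies.

For the converse, we construct a $C^{2s+1}$ theory that is not a $C^s$ re-description. Take linear rotations and
$$B_i=x_i\partial_E+E\partial_i+\kappa\,x_i\,\mathcal E,\qquad \kappa=\frac{q(y)^s}{|y|\log(1/|y|)}. \tag{13}$$
The nonlinear coefficients are homogeneous of degree $2s+1$, divided by a logarithm. They are therefore $C^{2s+1}$, with zero $(2s+1)$-jet at $0$.

The relations (1) hold for any rotation-invariant $\kappa$. Indeed, the additional terms arising in $B_iB_j-B_jB_i$ are symmetric in $i,j$ and cancel. Lie's second theorem integrates these fields to a local $C^{2s+1}$ action of the universal cover of $G$. It descends to $G$ because rotations are linear.

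Suppose that $H$ is a $C^s$ linearization. The generators are $X_\xi(y)=\xi y+\kappa\,(\xi y)_0\,y$, so they vanish wherever $\xi y=0$. By $(*)$, $H(y)=e^{b(y)}y$, with $b$ of class $C^s$ away from $0$. Along trajectories of $Y$, the function $b$ changes at the rate $-k$, where $k=\kappa\rho$.

Fix a small $\delta>0$, so that $|k|\le\frac12$ on the square $0<u,-v\le\delta$. Follow the trajectory through $(E,\rho)=(0,\epsilon)$ from the side $-v=\delta$ to the side $u=\delta$. Since
$$Y\log u=1+k,\qquad Y\log(-v)=-1+k,$$
this takes a time $O(\log(1/\epsilon))$. The values $q_1,q_2$ of $q$ at the two ends tend to zero with $\epsilon$.

Let $J=\int k\,d\theta$ along this segment. The restrictions $b_{\rm in},b_{\rm out}$ of $b$ to the two sides are $C^s$ functions of $q$ near $q=0$. Using $Yq=2kq$, we obtain
$$q_2=q_1e^{2J},\qquad b_{\rm in}(q_1)-b_{\rm out}(q_2)=J. \tag{14}$$
On the segment, $\rho/|y|\ge1/\sqrt2$ and $|Y\log|y||\le2$. Hence
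$$\int\frac{\rho\,d\theta}{|y|\log(1/|y|)}\ \ge\ \frac{1}{2\sqrt2}\log\log\frac1\epsilon-O(1). \tag{15}$$
For $s=0$ this says that $J\to\infty$, which contradicts (14).

Let $s\ge1$. As long as $q\le2\epsilon^2$, the change in $\log q$ is $O(\epsilon^{2s}\log(1/\epsilon))$. By continuity, $q=\epsilon^2(1+o(1))$ on the whole segment. With (15), this gives
$$J=O\big(q_1^s\log(1/q_1)\big),\qquad J/q_1^s\to\infty.$$
By (14), the $C^s$ function $W=b_{\rm in}-b_{\rm out}$ satisfies
$$W(q_1)=J+O(q_1J)=J\,(1+o(1)).$$
Thus $W(q_1)=o(q_1^{s-1})$, so the Taylor coefficients of $W$ of order below $s$ vanish. Then $W=O(q^s)$, contradicting $J/q_1^s\to\infty$. ∎

The counterexample (13) has the same form as FL and MS. Only the constant $\kappa$ has been replaced by a function.

## 4. Transformations of Magueijo–Smolin Type

In momentum space, physical states have positive energy. No matching with the past cone is then needed, and the obstruction disappears.

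**Theorem 3.** *For every $C^r$ theory, a neighbourhood of the origin in the region $\Omega_+$ carries variables that transform linearly. This region contains the future light cone and its interior. The change of variables and its inverse are of class $C^{2\lfloor r/2\rfloor}$ on its half-space $E\ge0$, including the origin.*

*Proof.* For even $r$, take $P_+$ from Lemma 2. Its regularity at the origin was shown in the proof of Theorem 1(c). For odd $r\ge3$, apply this with $r-1$. For $r=1$, the map $P_+$ is a homeomorphism, and a $C^1$ diffeomorphism away from $0$. ∎

These results also reach arbitrarily high energies when the transformations are globally defined on a manifold, as FL and MS are on projective space.

Let $\Psi$ be the inverse of a local linearization, defined on a small ball $U=\{|P|<\varepsilon\}$. Each Lorentz orbit meets $U$ in a connected set, and all stabilizers are connected. So $\{g:gP\in U\}$ is connected for $P\in U$, and the locally constant function $\Phi_g^{-1}\Psi(gP)$ is constant on it. The formula
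$$\Psi(gP)=\Phi_g\Psi(P)$$
therefore extends $\Psi$ to $G\cdot U=\{|q|<\varepsilon^2\}$.

The extension is injective. If two points have the same image, move one of them into $U$. The stabilizer algebra of the other then fixes it, so $(*)$ shows that the points are proportional. Two proportional points of $G\cdot U$ can be moved into $U$ by a single $g$, and there $\Psi$ is injective.

The same argument applies to $P_+^{-1}$ on the closed solid future cone. Thus, in a globally defined theory, the re-description of Theorem 3 covers the whole future light cone and every mass shell of sufficiently small mass, at all energies.

## 5. Conclusion

The observation of [3] extends from two examples to every $C^2$ nonlinear realization of the Lorentz group with the usual linear part, and it fails for $C^1$ realizations. To guarantee a change of variables with $s$ continuous derivatives, exactly $2s+2$ are needed.

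The only obstruction is the transition function between the future and past light cones. For $r=1$ and for even $r$, it classifies the theories in the sense of Theorem 1. For odd $r\ge3$, that theorem decides $C^s$ equivalence for every $s\le r-1$. The obstruction can distinguish a spacetime theory from special relativity, but it cannot be seen using positive-energy momenta alone.

These statements concern the transformation law of one event or one momentum, near the origin and along the orbits described in Section 4. Composition laws for several momenta are additional data and are not treated here.
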